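\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\td}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title[Toric instantons from Hermitian Yang--Mills metrics]{Toric ALE and ALF gravitational instantons from Hermitian Yang--Mills metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kunduri and Lucietti that each admissible rod structure is realised by exactly one Ricci-flat toric ALE or ALF gravitational instanton, smooth up to conical singularities. The rod structure defines a holomorphic vector bundle over a multi-Eguchi--Hanson space, on which the Gram matrix of the Killing fields is a smooth Hermitian Yang--Mills metric. Existence and uniqueness then follow from Donaldson's solution of the Dirichlet problem and the maximum principle. No model map has to be computed and no singular boundary value problem arises. We also obtain the regularity at the axes and the rate of decay at infinity.
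\end{abstract}

\maketitle

\section{Introduction}

Gravitational instantons are the complete Ricci-flat Riemannian four-manifolds whose curvature decays at infinity. Such a space is asymptotically locally Euclidean (ALE) if its end approaches a quotient of $\mathbb{R}^4$, and asymptotically locally flat (ALF) if its end approaches a quotient of Taub--NUT or of $\mathbb{R}^3\times\mathbb{R}$. The last case is also called asymptotically flat (AF). Outside the hyper-K\"ahler and Hermitian classes, most of what is known concerns instantons with a torus symmetry. For these the Einstein equations reduce to an equation for the Gram matrix of the two Killing fields, which defines a harmonic map from $\mathbb{R}^3$ minus an axis to the hyperbolic plane. The singularities of this map along the axis are recorded by the \emph{rod structure}.

Kunduri and Lucietti showed that toric instantons are classified by their rod structures, provided that conical singularities are allowed. They treated AF ends in~\cite{KL21}, and ALE and ALF ends in~\cite{KL26}. The purpose of this note is to give a simpler proof of their theorem, which we state as follows. The terms are defined in Section~\ref{sec2}.

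\begin{theorem}\label{th:main}
Fix an admissible rod structure and an ALE or ALF asymptotic model compatible with it. Up to equivariant isometry, exactly one toric gravitational instanton has this rod structure and this end. It is smooth except for possible conical singularities over the finite rods.
\end{theorem}

If the two outer rod vectors are independent, they determine one compatible ALE model, and one ALF model for each value of the NUT parameter $N>0$. This is the setting of~\cite{KL26}. If they are parallel the compatible models are AF, and the same proof applies.

The proof in~\cite{KL26} rests on Weinstein's theory of harmonic maps with prescribed singularities~\cite{Wein}. That theory needs a model map whose tension stays bounded at the axis. The map is built region by region from explicit interpolating matrices, and its tension is then computed. The theory gives a solution at bounded distance from the model, so regularity at the axis and the rate of decay are separate problems; the latter is left open in~\cite[Remark 3.5]{KL26}. Harmonic maps with prescribed singularities are also the method of Li and Sun~\cite[Theorem 4.24]{LS}, who study their regularity and use them to find new smooth AF instantons, and of Alaee, Khuri and Kunduri~\cite[Theorem 2.5]{AKK}. A second approach uses integrability. Andersson, Dahl and Nilsson~\cite{ADN} obtain the solutions as solitons, by means of Hankel determinant formulae and a degree argument, and Dunajski, Mason and Tod~\cite{DMT} describe them by twistor patching matrices. These works give explicit formulae, which we do not, at the cost of a good deal of algebra.

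Our method is to remove the singularities before solving the equation. Let $X$ be the multi-Eguchi--Hanson space with centres at the corners of the rod structure, so that each rod lifts to a complex curve in $X$. Let $E\to X$ be the rank two bundle whose sections may have a simple pole along each curve, in the direction of the rod vector. The boundary conditions on all rods and corners then say just that the Gram matrix is a \emph{smooth} metric on $E$, and the Einstein equation says that this metric is Hermitian Yang--Mills. In place of a model map we can therefore use any smooth metric on $E$ with the right end, since its curvature is automatically locally bounded. The solution is a limit of solutions of smooth Dirichlet problems, and it is smooth across the axes by construction. This argument occupies Sections~\ref{sec:bundle} and~\ref{sec:UE}. Apart from linear elliptic estimates, the only analytic result it quotes is Donaldson's theorem~\cite{Don92}, which concerns smooth bundles on compact manifolds. No result of~\cite{KL26} is used.

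The ingredients are classical. That the reduced Einstein equation is a case of Yang's form of the self-duality equations is due to L.~Witten~\cite{Witten} and Ward~\cite{Ward}, and it also underlies~\cite{DMT}. Kronheimer~\cite{Kron} resolved the Dirac singularities of monopoles by lifting them to Gibbons--Hawking spaces, and $E$ is a toric bundle of the kind classified by Klyachko~\cite{Kly}. Exhaustion with a superharmonic barrier is the scheme of~\cite{Wein}, and it is standard for Hermitian Yang--Mills metrics~\cite{Bando, NiRen}. What appears to be new is the use of the bundle $E$ to turn the rod boundary conditions into smoothness.

This paper is organised as follows. Section~\ref{sec2} gives the definitions and reduces the theorem to a statement about Gram matrices. In Section~\ref{sec3} we construct $E$, prove uniqueness and existence, and derive the decay at infinity. The Appendix contains the facts about Weyl--Papapetrou coordinates that are needed to attach a rod structure to a given instanton.

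\section{Toric ALE and ALF gravitational instantons}
\label{sec2}

\subsection{Einstein equations and rod structure}

Let $T$ be a two-torus with Lie algebra $\mathfrak{t}$. Suppose $T$ acts effectively on a simply connected four-manifold $M$, with connected isotropy groups and at least one fixed point. The non-free orbits form the \emph{axes}. Each of them has a neighbourhood with equivariant coordinates $(r_1e^{i\phi_1}, r_2e^{i\phi_2})\in\mathbb{C}^2$, where $\phi_1,\phi_2$ are $2\pi$-periodic coordinates on $T$.

\begin{definition}
An invariant metric $\mathbf{g}$ is \emph{smooth up to conical singularities} if it is smooth off the axes and, near each point of the axes, there are such coordinates and constants $\alpha_k>0$ for which $\mathbf g$ becomes a smooth metric when the $\alpha_k\phi_k$ are taken as the polar angles. The cone angle along $r_k=0$ is $2\pi\alpha_k$. If $\mathbf{g}$ is also complete and Ricci-flat, we call $(M,\mathbf{g})$ a \emph{toric gravitational instanton}.
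\end{definition}

We recall the standard reduction~\cite[Section 2.1]{KL21}, \cite[Section 2]{LS}. The orbit space $\hat M$ is a simply connected surface with corners. Off the axes $\mathbf{g}=g+\hat g$, where $\hat g$ is a metric on $\hat M$ and $g$ is the Gram matrix of the Killing fields, viewed as a family of inner products on $\mathfrak{t}$. The function $\rho=\sqrt{\det g}$ is harmonic on $\hat M$. Let $z$ be its conjugate and put $w=z+i\rho$. Wherever $\td w\neq0$ we have the Weyl--Papapetrou form
\begin{equation}\label{eq:WP}
\mathbf{g}=g+e^{2\nu}(\td\rho^2+\td z^2).
\end{equation}
Regard $(\rho,z,\varphi)$ as cylindrical coordinates on an auxiliary $\mathbb{R}^3$. Then \eqref{eq:WP} is Ricci-flat if and only if
\begin{equation}\label{eq:geq}
\nabla\cdot(g^{-1}\nabla g)=0
\end{equation}
and, with $J=g^{-1}\td g$,
\[
\partial_z\nu=\frac{\rho}{4}\Tr(J_zJ_\rho),\qquad \partial_\rho\nu=-\frac{1}{2\rho}+\frac{\rho}{8}\Tr(J_\rho^2-J_z^2).
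\]
This pair is integrable when \eqref{eq:geq} holds. Since $\Tr J_w^2=(\Tr J_w)^2-2\det J_w$ and $\Tr J_w=-i/\rho$, it can be written as
\begin{equation}\label{eq:nu}
\partial_w\nu=-\frac{i\rho}{2}\det(g^{-1}\partial_wg).
\end{equation}

A \emph{rod structure} consists of points $z_1<\dots<z_n$ on the boundary of the half-plane $\rho\geq0$, together with a primitive $2\pi$-periodic vector $v_j\in\mathfrak{t}$ for each \emph{rod} $I_j=(z_{j-1},z_j)$. Here $1\le j\le n+1$, $z_0=-\infty$ and $z_{n+1}=\infty$. It is \emph{admissible} if each pair $(v_j,v_{j+1})$ is a basis of the period lattice. Put
\[
R_j=\sqrt{\rho^2+(z-z_j)^2},\qquad s_j=R_j+(z-z_j),\qquad t_j=R_j-(z-z_j).
\]
The sets $Q_j=\{\rho>0\}\cup I_j\cup\{z_j\}\cup I_{j+1}$ cover the closed half-plane. On $Q_j$ we use $(s,t)=(s_j,t_j)$ as coordinates, so that $st=\rho^2$, with $s=0$ on $I_j$ and $t=0$ on $I_{j+1}$.

An admissible rod structure determines a simply connected manifold $M$, obtained from $\{\rho\geq0\}\times T$ by collapsing the circle generated by $v_j$ over the closure of $I_j$~\cite{OR}. Its chart over $Q_j$ is $(\sqrt{s}\,e^{i\phi_1},\sqrt{t}\,e^{i\phi_2})$, where $\partial_{\phi_1}=v_j$ and $\partial_{\phi_2}=v_{j+1}$.

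\begin{definition}
A positive definite Gram matrix $g(\rho,z)$ with $\det g=\rho^2$ is \emph{regular} if for each $j$ it has the form
\begin{equation}\label{eq:reg}
g=\begin{pmatrix} s\,a & st\,b\\ st\,b & t\,c\end{pmatrix}
\end{equation}
in the basis $(v_j,v_{j+1})$, where $a,b,c$ are smooth functions of $(s,t)$ on $Q_j$.
\end{definition}

Note that $ac-stb^2$ is then a positive constant. Near a point of $I_j$, regularity just says that $g$ is smooth in $(\rho^2,z)$ and that $gv_j=0$ on the rod. We will use Whitney's theorem~\cite{Whitney} in the following form: a smooth function that is even in each of $r_1,r_2$ is a smooth function of $(r_1^2,r_2^2)$, with $C^k$ norms controlled by the $C^{2k}$ norms of the original function.

\subsection{Asymptotic model}

Both types of end are described by the Ricci-flat metric
\begin{equation}\label{eq:model}
\mathbf{g}_\infty=H^{-1}(\td\tau+N\cos\theta\,\td\phi)^2+H(\td r^2+r^2\td\theta^2+r^2\sin^2\theta\,\td\phi^2),\qquad H=H_0+\frac Nr,
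\end{equation}
where $(\partial_\tau,\partial_\phi)$ is a basis of $\mathfrak{t}$. The model is ALE if $H_0=0$ and $N=1$, and ALF if $H_0=1$ and $N\geq0$. It is \emph{compatible} with a rod structure if
\begin{equation}\label{eq:outer}
v_1=\partial_\phi+N\partial_\tau,\qquad v_{n+1}=\partial_\phi-N\partial_\tau .
\end{equation}
It is then smooth at $\theta=0,\pi$. We always compute $\det g$ in the basis $(\partial_\tau,\partial_\phi)$; another choice would only rescale $w$ by a constant. The model has $\rho=r\sin\theta$, $z=r\cos\theta$ and $e^{2\nu_\infty}=H$, and its Gram matrix $g_\infty$ is regular for large $r$. The function $\ell=r\sqrt H$ is comparable to the distance from a base point.

\begin{definition}\label{def:end}
A toric instanton has \emph{end} $\mathbf{g}_\infty$ if the complement of a compact set is equivariantly diffeomorphic to the region $r>r_0$ of the model, and there $\mathbf g$ is smooth with $|\mathbf{g}-\mathbf{g}_\infty|+\ell\,|\nabla(\mathbf{g}-\mathbf{g}_\infty)|\to0$. Norms and derivatives are those of $\mathbf g_\infty$.
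\end{definition}

We prove uniqueness under this weak condition. The solutions we construct satisfy
\begin{equation}\label{eq:decay}
|\nabla^k(\mathbf{g}-\mathbf{g}_\infty)|=O(r^{-1}\ell^{-k})\qquad\text{for all }k\geq 0,
\end{equation}
so they are ALE of order two, or ALF, in the sense of~\cite{KL26}.

\begin{remark}
These models cover all the ends considered in~\cite{KL26}. For $H_0=0$, \eqref{eq:model} is the general toric flat cone, with radius $2\sqrt r$. A toric ALF end is defined there, following~\cite{BG}, by $\mathbf g=\td r^2+r^2\gamma+\eta^2+O_k(r^{-1})$. Here $\eta$ is an invariant one-form on the cross-section with $\eta(\partial_\tau)=1$ for some $\partial_\tau\in\mathfrak t$, and $\gamma$ is an invariant metric of curvature $+1$ transverse to $\partial_\tau$. The orbit space of the cross-section is an interval, so $\gamma=\td\theta^2+\sin^2\theta\,\td\phi^2$ with $0\le\theta\le\pi$. Smoothness at the endpoints forces the rod vectors to be $\pm\partial_\phi$ modulo $\partial_\tau$. Shifting $\partial_\phi$ and choosing signs gives \eqref{eq:outer}. Then $\eta-\td\tau-N\cos\theta\,\td\phi$ is a smooth invariant form annihilating $\partial_\tau$, so it is $O_k(r^{-1})$, as is $H-1$.

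For $N>0$ the model is determined by $N$, $v_1$ and $v_{n+1}$. Reversing the sign of $v_{n+1}$ leaves the ALE metric unchanged, and exchanges the two types called ALF$^\pm$ in~\cite{LS}. For $N=0$ the vector $\partial_\tau$ is free, which gives the two AF parameters of~\cite{KL21}.
\end{remark}

The family \eqref{eq:model} is invariant under scaling. Given $L>0$, substitute
\begin{equation}\label{eq:scale}
r=Lr',\qquad \tau=LH(L)\,\tau',\qquad \mathbf{g}=\ell(L)^2\,\mathbf{g}' .
\end{equation}
For any solution this replaces $w$ by $w/L$. It turns the model into the one with $N'=N/(LH(L))$ and $H_0'=1-N'$, and it preserves \eqref{eq:outer}. Since $0\le N'\le1$, the rescaled models form a compact family. The period of $\tau'$ plays no role in local estimates.

The following essentially standard fact defines the rod structure of an instanton. It is proved in the Appendix.

\begin{proposition}\label{prop:weyl}
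For a toric instanton with end $\mathbf{g}_\infty$, the function $w$ identifies $\hat M$ with the closed half-plane, conformally in the interior. The Gram matrix is regular for the resulting rod structure, and $g=(1+o(1))g_\infty$ as quadratic forms when $|w|\to\infty$.
\end{proposition}

\subsection{Geometry near the axes}

Conversely, a regular solution determines a metric on $M$.

\begin{proposition}\label{prop:axes}
Let $g$ be a regular solution of \eqref{eq:geq} for an admissible rod structure, and let $\nu$ solve \eqref{eq:nu}. Then \eqref{eq:WP} is smooth on $M$ up to conical singularities.
\end{proposition}

\begin{proof}
On $Q_j$ put $r_1=\sqrt s$, $r_2=\sqrt t$ and $\zeta=r_1+ir_2$. Then $w=z_j+\zeta^2/2$, so $\hat g=e^{2\lambda}(\td r_1^2+\td r_2^2)$ with $e^{2\lambda}=(s+t)e^{2\nu}$. Equation \eqref{eq:nu} is unchanged if $g$ is multiplied by a constant, so in solving it we may assume $ac-stb^2=1$. It then reads $2\zeta\partial_\zeta\lambda=1-i\rho^{-1}\det\partial_\zeta g$, where $\partial_\zeta=r_1\partial_s-ir_2\partial_t$. Its real and imaginary parts are
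\begin{equation}\label{eq:lambda}
\begin{aligned}
2(s\lambda_s+t\lambda_t)&=1-(sa)_s(tc)_t+st\,[\,2(sb)_s(tb)_t-a_tc_s\,]=:P,\\
2(\lambda_s-\lambda_t)&=a_t(tc)_t-c_s(sa)_s+t\,[(sb)_s]^2-s\,[(tb)_t]^2 .
\end{aligned}
\end{equation}
Both right-hand sides are smooth, $P(0,0)=0$, and $Q_j$ is star-shaped in $(s,t)$. So $\lambda_1=\int_0^1P(\sigma s,\sigma t)\,\td\sigma/2\sigma$ is smooth, and $\lambda-\lambda_1$ is homogeneous of degree zero by the first equation. By the second, $(\partial_s-\partial_t)(\lambda-\lambda_1)$ is bounded near the origin. Being homogeneous of degree $-1$, it vanishes. Hence $\lambda-\lambda_1$ is constant and $\lambda$ is smooth in $(s,t)$.

On $s=0$ we have $ac=1$, and the first equation gives $2\lambda_t=a_t/a$. Thus $a=\alpha_1^2e^{2\lambda}$ there, for a constant $\alpha_1>0$. Likewise $c=\alpha_2^2e^{2\lambda}$ on $t=0$. Therefore
\begin{equation}\label{eq:cone}
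\begin{aligned}
\mathbf{g}={}&e^{2\lambda}\sum_{k=1,2}(\td r_k^2+\alpha_k^2r_k^2\td\phi_k^2)+2b\,(s\,\td\phi_1)(t\,\td\phi_2)\\
&+\frac{a-\alpha_1^2e^{2\lambda}}{s}(s\,\td\phi_1)^2+\frac{c-\alpha_2^2e^{2\lambda}}{t}(t\,\td\phi_2)^2
\end{aligned}
\end{equation}
has coefficients that are smooth in $(s,t)$. Since $r^2\td\phi$ is a smooth one-form on the plane, this is a smooth metric when the $\alpha_k\phi_k$ are the polar angles.
\end{proof}

\section{Hermitian Yang--Mills formulation}
\label{sec3}

From now on we fix the rod structure and a compatible model, and write $r=|w|$.

\subsection{The bundle}\label{sec:bundle}

Let $X$ be the multi-Eguchi--Hanson space with centres $z_1,\dots,z_n$. Its metric is
\begin{gather*}
V^{-1}(\td\psi+\chi\,\td\varphi)^2+V(\td\rho^2+\td z^2+\rho^2\td\varphi^2),\\
V=\sum_j\frac1{2R_j},\qquad \chi=-\sum_j\frac{t_j}{2R_j},
\end{gather*}
where $\psi$ and $\varphi$ have period $2\pi$. This is an auxiliary space, which does not depend on the rod vectors. We recall its standard description~\cite{GH, Hitchin, LeBrun}. It is a smooth K\"ahler surface which maps properly to $\mathbb{R}^3$. Smooth coordinates over $Q_j$ are
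\[
\xi_1=\sqrt{s_j}\,e^{i\psi_j},\qquad \xi_2=\sqrt{t_j}\,e^{i(\varphi-\psi_j)},\qquad \psi_j=\psi-(n-j)\varphi .
\]
The $(1,0)$-forms are spanned by $V\td z+i(\td\psi+\chi\,\td\varphi)$ and $\td u$, where $u=\rho e^{i\varphi}=\xi_1\xi_2$. The functions $p\,\xi_1$ and $\xi_2/p$ are holomorphic, where $p^2=\prod_{k<j}s_k/\prod_{k>j}t_k$ is smooth and positive on $Q_j$. So the preimage $D_j$ of the closure of $I_j$ is a complex curve, and over $Q_j$ these two functions are defining functions for $D_j$ and $D_{j+1}$.

\begin{definition}
Let $E$ be the sheaf of meromorphic functions on $X$ with values in $\mathfrak{t}\otimes\mathbb{C}$ whose only singularities are simple poles along the curves $D_j$, with residue along $D_j$ proportional to $v_j$.
\end{definition}

Over $Q_j$ this sheaf is freely generated by $v_j/(p\xi_1)$ and $p\,v_{j+1}/\xi_2$, so $E$ is a holomorphic vector bundle of rank two. Over $\rho>0$ it is the trivial bundle with fibre $\mathfrak{t}\otimes\mathbb{C}$, and a Gram matrix is a Hermitian metric on it.

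Write the Laplacian of $X$ as $\Delta=\gamma^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$. The \emph{mean curvature} of a Hermitian metric $h$ on $E$ is the self-adjoint endomorphism given in a holomorphic frame by
\[
\K(h)=\gamma^{\alpha\bar\beta}\partial_{\bar\beta}(h^{-1}\partial_\alpha h).
\]
The metric is \emph{Hermitian Yang--Mills} if $\K(h)=0$. If the matrix $h$ does not depend on $\psi$, then the above coframe and $\Delta h=V^{-1}\nabla^2h$ give Yang's form
\begin{equation}\label{eq:yang}
V\,\K(h)=\partial_z(h^{-1}\partial_zh)+4\,\partial_{\bar u}(h^{-1}\partial_uh).
\end{equation}

\begin{lemma}\label{lem:dict}
A Gram matrix $g(\rho,z)$ with $\det g=\rho^2$ is regular if and only if it extends to a smooth metric on $E$. It solves \eqref{eq:geq} if and only if $\K(g)=0$. Both statements are local in the half-plane.
\end{lemma}

\begin{proof}
Define $a,b,c$ by \eqref{eq:reg}. In the smooth frame $(v_j/\xi_1,\,v_{j+1}/\xi_2)$ the metric $g$ has the matrix
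\begin{equation}\label{eq:frame}
\begin{pmatrix} a & \xi_1\bar\xi_2\,b\\ \bar\xi_1\xi_2\,b & c\end{pmatrix},
\end{equation}
whose determinant is a positive constant. It is smooth if $a,b,c$ are smooth in $(s,t)=(|\xi_1|^2,|\xi_2|^2)$. For the converse restrict to real $\xi_1,\xi_2$. The diagonal entries are even in each variable and the others are odd in each, so Whitney's theorem applies. Finally, for an axisymmetric matrix the right-hand side of \eqref{eq:yang} is $\nabla\cdot(g^{-1}\nabla g)$.
\end{proof}

\subsection{Uniqueness and existence}\label{sec:UE}

For large $L$, the set $X_L=\{r\le L\}\subset X$ is a compact connected K\"ahler manifold with smooth boundary. Our barrier is
\[
f=\sum_j\frac1{1+R_j},\qquad \Delta f=-\frac2V\sum_j\frac{1}{R_j(1+R_j)^3}\le-4\min_j\frac{1}{(1+R_j)^3}<0 .
\]
It is positive and $O(1/r)$, and it is smooth on $X$ because $2R_j=|\xi_1|^2+|\xi_2|^2$ near the $j$th centre. Both halves of the theorem come from the following form of the maximum principle, which goes back to~\cite{Don85}.

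\begin{lemma}\label{lem:comp}
Let $h,h'$ be smooth metrics on $E$ over $X_L$, and let $F$ be a smooth function with $\Delta F<-|\K(h)|_h-|\K(h')|_{h'}$. If $h\le e^Fh'$ on $\partial X_L$, then the same holds on $X_L$. In particular, if $\K(h)=\K(h')=0$, then an inequality $h\le e^\epsilon h'$ with constant $\epsilon$ extends from $\partial X_L$ to $X_L$.
\end{lemma}

\begin{proof}
For a nonvanishing local holomorphic section $\sigma$, differentiating twice and using the Cauchy--Schwarz inequality gives
\[
\Delta\log|\sigma|_h^2\geq\frac{h(\sigma,\K(h)\sigma)}{|\sigma|_h^2},
\]
with equality at points where $\sigma$ has vanishing derivative for the Chern connection of $h$. If the claim fails, then $G=\log(|\sigma|_h^2/|\sigma|_{h'}^2)-F$, as a function of nonzero vectors $\sigma\in E$, attains a positive maximum over an interior point $x$. Extend the maximising vector to a holomorphic section whose derivative at $x$ vanishes for the connection of $h'$. Along this section $G$ has a maximum at $x$, yet there
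\[
\Delta G\geq-|\K(h)|_h-|\K(h')|_{h'}-\Delta F>0 .
\]
This is a contradiction. For the last statement take $F=\epsilon+\delta f$ and let $\delta\to0$.
\end{proof}

\begin{theorem}\label{th:unique}
Equation \eqref{eq:geq} has at most one regular solution with $g=(1+o(1))g_\infty$ at infinity.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dict}, two such solutions $g,g'$ are smooth Hermitian Yang--Mills metrics on $E$. Given $\epsilon>0$, we have $g\le e^\epsilon g'$ on $\partial X_L$ for all large $L$, and hence on $X$. Thus $g\le g'$, and likewise $g'\le g$.
\end{proof}

For existence we use the following result.

\begin{theorem}[Donaldson {\cite[Theorem 1]{Don92}}]\label{th:don}
Let $E$ be a holomorphic vector bundle over a compact connected K\"ahler manifold with nonempty smooth boundary. Every smooth Hermitian metric on $E$ over the boundary extends uniquely to a smooth metric $h$ with $\K(h)=0$.
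\end{theorem}

We also need the usual interior estimate for solutions of small oscillation, due in essence to Heinz~\cite{Heinz}. Both $\K(h)=0$ and its form \eqref{eq:yang} on $\mathbb{R}^3$ are equations of the type $\Delta h=q(x,h)(\nabla h,\nabla h)$, with $q$ smooth for positive definite $h$ and quadratic in $\nabla h$.

\begin{lemma}\label{lem:int}
Let $h,h'$ be smooth solutions of such an equation on a closed ball of radius at most one, and let $\epsilon=\sup|h-h'|$. There is $\epsilon_0>0$, depending only on the equation and on bounds for $h'$, $h'^{-1}$ and $\nabla h'$, such that $\epsilon\le\epsilon_0$ implies $\|h-h'\|_{C^k}\le C_k\epsilon$ on any smaller ball. The constants $C_k$ depend also on the two balls and on bounds for the higher derivatives of $h'$.
\end{lemma}

\begin{proof}
The difference $y=h-h'$ satisfies $|\Delta y|\le C(|\nabla y|^2+|\nabla y|+|y|)$. Let $d$ be the distance to the boundary, and let $d\,|\nabla y|$ attain its maximum $m$ at $x$. The linear gradient estimate on the ball of radius $\kappa d(x)$ about $x$, with $\kappa\le\frac12$, gives
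\[
m\le C\epsilon/\kappa+C\kappa(m^2+m+\epsilon).
\]
Take $\kappa=\kappa_0/(1+m)$ with $C\kappa_0\le\frac12$. Then $m\le 2C\epsilon(1+m)/\kappa_0+\epsilon$, so $m=O(\epsilon)$ once $\epsilon\le\kappa_0/4C$. Now $\Delta y$ is a smooth function of $(x,y,\nabla y)$ that vanishes when $y=\nabla y=0$, so the $L^p$ and Schauder estimates bound the higher derivatives.
\end{proof}

\begin{theorem}\label{th:exist}
Equation \eqref{eq:geq} has a regular solution with $e^{-C/r}g_\infty\le g\le e^{C/r}g_\infty$ for large $r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dict}, $g_\infty$ is a smooth Hermitian Yang--Mills metric on $E$ for large $r$. Use a partition of unity to choose a smooth metric $g_0$ on $E$ that equals $g_\infty$ outside a compact set. Then $\K(g_0)$ is continuous and compactly supported, so $A\,\Delta f<-|\K(g_0)|_{g_0}$ on $X$ for a large constant $A$.

Let $g_L$ be the Hermitian Yang--Mills metric over $X_L$ with boundary value $g_\infty$, given by Theorem~\ref{th:don}. The boundary value problem is invariant under translations of $(\psi,\varphi)$. It is also invariant under the antiholomorphic isometry $(\psi,\varphi)\mapsto(-\psi,-\varphi)$ combined with complex conjugation on $\mathfrak{t}\otimes\mathbb{C}$, because the $v_j$ are real. By uniqueness, $g_L$ is a real symmetric matrix depending only on $(\rho,z)$. The function $\log(\rho^{-2}\det g_L)$ is smooth on $X_L$ by \eqref{eq:frame}, it is harmonic because $\Tr\K(g_L)=0$, and it vanishes on the boundary. Hence $\det g_L=\rho^2$.

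Lemma~\ref{lem:comp} with $F=Af$ gives
\begin{equation}\label{eq:barrier}
e^{-Af}g_0\le g_L\le e^{Af}g_0\qquad\text{on }X_L .
\end{equation}
For $L'>L$ it follows that $e^{-C/L}g_L\le g_{L'}\le e^{C/L}g_L$ on $\partial X_L$, and hence on $X_L$. So $g_L$ converges locally uniformly to a continuous metric $g$ on $E$, which satisfies \eqref{eq:barrier}. On a small enough ball about any point $x$, in a holomorphic frame, all $g_L$ with $L$ large lie within $\epsilon_0$ of the constant solution $g(x)$. By Lemma~\ref{lem:int} the convergence is therefore smooth. Thus $g$ is a smooth Hermitian Yang--Mills metric with $\det g=\rho^2$, and Lemma~\ref{lem:dict} completes the proof.
\end{proof}

\subsection{Decay at infinity}

It remains to pass from the bound on $g$ to the decay of the four-metric.

\begin{proposition}\label{prop:decay}
Let $g$ be the solution in Theorem~\ref{th:exist}. For a suitable choice of the additive constant in $\nu$, the metric \eqref{eq:WP} is smooth over $I_1$ and $I_{n+1}$ and satisfies \eqref{eq:decay}.
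\end{proposition}

\begin{proof}
Rescale by \eqref{eq:scale} with $L$ large, and drop the primes. We treat the region $W=\{1\le r\le2,\ \theta\le\pi/2\}\subset\mathbb{R}^3$; the lower half is handled in the same way with $v_1$. Put $s=r+z$ and $t=r-z$, and write $g$ in the form \eqref{eq:reg} in the basis $(\partial_\tau,v_{n+1})$. Near $W$ we have $s>0$, and $(\partial_\tau,v_{n+1}/u)$ is a holomorphic frame of $E$. In this frame $g$ has the matrix
\[
h=\begin{pmatrix} sa & \bar u\,b\\ u\,b & c/s\end{pmatrix},\qquad \det h=1 .
\]
For the model, $sa=H^{-1}$ and $b=-N/(Hrs)$. So $h_\infty$, its inverse and all its derivatives are bounded near $W$, uniformly in $L$. Both matrices solve Yang's equation, and $h-h_\infty=O(1/L)$ by Theorem~\ref{th:exist}. By Lemma~\ref{lem:int} and Whitney's theorem, the functions $a,b,c$ differ from those of the model by $O(1/L)$ in every $C^k$ norm in $(s,t)$.

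The equations \eqref{eq:lambda} hold in these variables too, and they can be solved for $\td\lambda$ since $s+t\geq2$. So $\td(\nu-\nu_\infty)=\td(\lambda-\lambda_\infty)$ is $O(1/L)$ in every $C^k$. Summing over dyadic values of $L$ shows that $\nu-\nu_\infty$ has a limit at infinity. We choose the limit to be zero, and then $\lambda-\lambda_\infty=O(1/L)$ as well.

The cone angle over $I_{n+1}$ is given by the constant
\[
\alpha_2^2=\lim_{\rho\to0}\frac{g(v_{n+1},v_{n+1})}{\rho^2e^{2\nu}} .
\]
For the model this is $1$, so letting $z\to\infty$ gives $\alpha_2=1$. Now write $\mathbf{g}$ and $\mathbf{g}_\infty$ in the form \eqref{eq:cone} with $\alpha_1=\alpha_2=1$, which is permitted because $s>0$. Their coefficients differ by $O(1/L)$ in every $C^k$. Undoing the rescaling gives \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:exist} and Propositions~\ref{prop:axes} and~\ref{prop:decay} give a Ricci-flat metric on $M$ with the required rod structure and end. It is smooth up to conical singularities over the finite rods, and it is complete because the model end is.

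Two instantons with the same data have the same Gram matrix, by Proposition~\ref{prop:weyl} and Theorem~\ref{th:unique}. By \eqref{eq:nu} their functions $\nu$ differ by a constant, which vanishes because both cone angles over $I_1$ equal $2\pi$. So both metrics are given by the same expression \eqref{eq:WP}.
\end{proof}

\begin{remark}
The analysis on $X$ uses only that consecutive rod vectors are linearly independent. Admissibility is needed just to make $M$ a manifold. Like the original proof, ours does not decide when the cone angles over the finite rods equal $2\pi$.
\end{remark}

\appendix
\section{Weyl--Papapetrou coordinates}

Global Weyl--Papapetrou coordinates go back to Weinstein~\cite{Wein90}; see~\cite{KL21, KL26, ADN} for versions in the present setting. We include a short proof of the statement we need.

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
Take a chart around a non-free orbit and rescale the angles so that $\mathbf{g}$ is smooth. Restrict to the real slice of $\mathbb{C}^2$, on which $r_1,r_2$ may take either sign. The vectors $e_k=r_k^{-1}\partial_{\phi_k}$ are smooth along the slice and transverse to it. By invariance under half-turns, $\mathbf{g}(e_k,e_k)$ is even in each of $r_1,r_2$, and $\mathbf{g}(e_1,e_2)$ is odd in each. So $g$ has the form \eqref{eq:reg} with $(r_1^2,r_2^2)$ in place of $(s,t)$.

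The metric $\hat g$ is the quotient of $\mathbf{g}$ by the span of the $e_k$, so it is smooth on the slice. The harmonic function $\rho$ extends to the slice as $r_1r_2$ times a positive even function. Hence $w$ extends holomorphically, with $\td w\neq0$ on a rod, and with $w-z_j$ having a double zero at a fixed point. Thus $w$ in the first case, and $\sqrt{2(w-z_j)}=\sqrt s+i\sqrt t$ in the second, is a local coordinate on the slice that respects the reflections. By Whitney's theorem, at a fixed point $s$ and $t$ are $r_1^2$ and $r_2^2$ times smooth positive functions of $(r_1^2,r_2^2)$, after ordering the $r_k$. Similarly $(\rho^2,z)$ are smooth coordinates on the orbit space at a rod. This gives the regularity of $g$.

On the end, let $w_\infty=z_\infty+i\rho_\infty$ be the coordinate of the model. After the rescaling \eqref{eq:scale}, we have $\mathbf{g}-\mathbf{g}_\infty\to0$ in $C^1$ on $1\le r\le2$ as $L\to\infty$. By the above description on the slice, $\rho/\rho_\infty\to1$ in $C^1$ and $\hat g-\hat g_\infty\to0$ in $C^0$, up to and including the axes. Hence $\td z-\td z_\infty\to0$, for the appropriate sign of $z$. In the original scale this gives
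\[
\rho=(1+o(1))\rho_\infty,\qquad z=z_\infty+o(|w_\infty|).
\]
So $w$ is proper. It maps $\partial\hat M$ into the real line, and it maps a large semicircle $|w_\infty|=L$ to a curve within $o(L)$ of that semicircle. By the argument principle, $w$ takes each value in the open half-plane exactly once. Together with the local description above, this shows that $w$ identifies $\hat M$ with the closed half-plane.

Finally, Definition~\ref{def:end} gives $g=(1+o(1))g_\infty(w_\infty)$, where
\[
g_\infty=H^{-1}(\td\tau+N\cos\theta\,\td\phi)^2+H\rho^2\td\phi^2 .
\]
Replacing $w_\infty$ by $w$ multiplies $H$ and $\rho$ by $1+o(1)$, and changes $N\cos\theta$ by $o(N\sin\theta)=o(H\rho)$. Hence $g_\infty(w_\infty)=(1+o(1))g_\infty(w)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKK}
A.~Alaee, M.~Khuri and H.~Kunduri,
{\it A comparison theorem for the mass of ALE and ALF toric 4-manifolds},
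arXiv:2605.12352.

\bibitem{ADN}
L.~Andersson, M.~Dahl and G.~Nilsson,
{\it On the Geroch conjecture for toric gravitational instantons},
arXiv:2610.41875.

\bibitem{Bando}
S.~Bando,
{\it Einstein--Hermitian metrics on non-compact K\"ahler manifolds},
in: Einstein metrics and Yang--Mills connections, Lecture Notes in Pure and Appl. Math. \textbf{145}, Dekker (1993), 27--33.

\bibitem{BG}
O.~Biquard and P.~Gauduchon,
{\it On toric Hermitian ALF gravitational instantons},
Commun. Math. Phys. \textbf{399} (2023), 389--422.

\bibitem{Don85}
S.~K.~Donaldson,
{\it Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles},
Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem{Don92}
S.~K.~Donaldson,
{\it Boundary value problems for Yang--Mills fields},
J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem{DMT}
M.~Dunajski, L.~Mason and P.~Tod,
{\it The twistor construction of toric gravitational instantons},
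arXiv:2610.41867.

\bibitem{GH}
G.~W.~Gibbons and S.~W.~Hawking,
{\it Gravitational multi-instantons},
Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem{Heinz}
E.~Heinz,
{\it On certain nonlinear elliptic differential equations and univalent mappings},
J. Analyse Math. \textbf{5} (1956/57), 197--272.

\bibitem{Hitchin}
N.~J.~Hitchin,
{\it Polygons and gravitons},
Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 465--476.

\bibitem{Kly}
A.~A.~Klyachko,
{\it Equivariant bundles on toral varieties},
Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{Kron}
P.~B.~Kronheimer,
{\it Monopoles and Taub-NUT metrics},
M.Sc. thesis, Oxford (1985).

\bibitem{KL21}
H.~K.~Kunduri and J.~Lucietti,
{\it Existence and uniqueness of asymptotically flat toric gravitational instantons},
Lett. Math. Phys. \textbf{111} (2021), 133.

\bibitem{KL26}
H.~K.~Kunduri and J.~Lucietti,
{\it On the existence of toric ALE and ALF gravitational instantons},
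arXiv:2604.15159.

\bibitem{LeBrun}
C.~LeBrun,
{\it Complete Ricci-flat K\"ahler metrics on $\mathbb{C}^n$ need not be flat},
Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 297--304.

\bibitem{LS}
M.~Li and S.~Sun,
{\it Gravitational instantons and harmonic maps},
arXiv:2507.15284.

\bibitem{NiRen}
L.~Ni and H.~Ren,
{\it Hermitian--Einstein metrics for vector bundles on complete K\"ahler manifolds},
Trans. Amer. Math. Soc. \textbf{353} (2001), 441--456.

\bibitem{OR}
P.~Orlik and F.~Raymond,
{\it Actions of the torus on 4-manifolds I},
Trans. Amer. Math. Soc. \textbf{152} (1970), 531--559.

\bibitem{Ward}
R.~S.~Ward,
{\it Stationary axisymmetric space-times: a new approach},
Gen. Rel. Grav. \textbf{15} (1983), 105--109.

\bibitem{Wein90}
G.~Weinstein,
{\it On rotating black holes in equilibrium in general relativity},
Commun. Pure Appl. Math. \textbf{43} (1990), 903--948.

\bibitem{Wein}
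G.~Weinstein,
{\it Harmonic maps with prescribed singularities and applications in general relativity},
arXiv:1902.01576.

\bibitem{Whitney}
H.~Whitney,
{\it Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Witten}
L.~Witten,
{\it Static axially symmetric solutions of self-dual $SU(2)$ gauge fields in Euclidean four-dimensional space},
Phys. Rev. D \textbf{19} (1979), 718--720.

\end{thebibliography}
\end{document}
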